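# Structural Input/Output Selection with Bounded Control Energy in Large-Scale Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural systems theory determines the least number $p^*$ of state variables that must be actuated for a network to be controllable. It gives no bound on the control energy, which can be exponentially large in the number $n$ of states. This paper proves that $p^*$ is also, to first order in $n$, the number of actuators needed for control with bounded energy. Take any digraph of bounded degree whose weights are independent and bounded, with bounded densities. With probability at least $1-e^{-n}$, some $p^*+k$ actuators reach every unit state in unit time with energy $\exp(O((n/k)^2))$. Any fixed fraction of additional actuators therefore makes the energy independent of the size of the network. The exponent $2$ is optimal, even for undirected networks. If only the sparsity pattern is known, a randomized design attains the same bound up to a factor $\log^3 n$ in the exponent. We also determine the median energy, treat unbounded degrees, and obtain local output feedback controllers whose performance does not depend on $n$.

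## I. Introduction

The first step in controlling a large network is to decide where to actuate and where to measure. Structural systems theory makes this decision from the interconnection graph alone [2], [3]. In particular, Pequito, Kar and Aguiar [1] characterized the smallest sets of actuated variables that give controllability for almost all parameter values, and computed one in polynomial time.

The main objection to this approach is that its guarantee is qualitative [4]–[6]. A structurally optimal design may need so much input energy that it cannot be used. This leaves three questions.

1. How many actuators and sensors, beyond the structural minimum, keep the energy bounded as the network grows?
2. Can they be placed without knowing the parameter values?
3. Do they support feedback with bounded gains and short-range links?

### Problem Statement

Consider the plant
$$\dot x=Ax+B_Su,\qquad x\in\mathbb R^n,\quad n\ge2,$$
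where $S\subset\mathcal X=\{1,\dots,n\}$ and $B_S$ has columns $e_i$, $i\in S$. The matrix $A$ is a *realization* of a pattern $\bar A\in\{0,1\}^{n\times n}$, meaning that $A_{ij}=0$ whenever $\bar A_{ij}=0$. Eigenvalues of symmetric matrices are listed in decreasing order. Define
$$W(A,S)=\int_0^1e^{At}B_SB_S^\top e^{A^\top t}dt,\qquad E(A,S)=\frac1{\lambda_n(W)},\qquad E_{\rm med}(A,S)=\frac1{\lambda_{\lceil n/2\rceil}(W)}.$$
Thus $E(A,S)$ is the energy $\int_0^1\|u\|^2$ needed to reach the hardest unit state from the origin. The quantity $E_{\rm med}$ is the median energy over the eigendirections of $W$.

We use the following quantitative form of the usual hypothesis of independent generic parameters.

**Assumption 1.** The free entries of $A$ are independent real random variables with densities bounded by $\kappa\ge1$. ◇

The pattern is arbitrary, and the entries need not be centered or identically distributed. For instance, $A$ may be any nominal plant whose free entries are perturbed independently and uniformly on intervals of length $1/\kappa$.

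▷ *Bounded-energy selection problem*

$\mathcal P_1$: Given $A$ and a budget $E_0$, determine $N(A,E_0)=\min\{|S|:E(A,S)\le E_0\}$. ◇

▷ *Pattern-based selection problem*

$\mathcal P_2$: Given only $\bar A$ and a number of actuators, choose $S$ so that $E(A,S)$ is small with high probability. ◇

▷ *Joint input/output and local feedback selection problem*

$\mathcal P_3$: Given $A$ and a decay rate, select few actuators and sensors, and a controller attaining that rate. Its gains, overshoot and link range must be bounded independently of $n$. ◇

The sensor versions of $\mathcal P_1$ and $\mathcal P_2$ follow by transposing $A$.

### Related Work

Sun and Motter [5] observed that structurally sufficient driver sets can fail numerically. Pasqualetti, Zampieri and Bullo [6] proved that bounded energy requires linearly many actuators in stable symmetric networks. They also obtained size-independent energy for certain networks by partitioning them into clusters. Yan et al. [7] proposed the law $E\sim e^{n/|S|}$ and supported it numerically on diffusively coupled networks. Shortening control chains with extra actuators was proposed and tested in [8], [9].

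Minimal actuator selection for a given matrix is NP-hard [10]. Greedy methods for energy objectives are studied in [11], [12], and sparse schedules that approximate a given Gramian in [13]. These results compare a design with a reference design. They do not bound the energy, or the number of actuators required, in terms of the graph.

Least singular values of random block Krylov matrices are bounded in [14]–[16], for symmetric matrices and starting blocks with Gaussian entries. Here $A$ may be nonnormal, and the starting vectors are coordinate vectors. To our knowledge, no earlier result shows that $p^*+\varepsilon n$ actuators give bounded energy on general networks.

Several known ideas are used below. Counting small eigenvalues through a determinant is familiar from Lück's approximation theorem [17]. We use the subset selection theorem of [19], which builds on [18]. The truncation argument in Lemma 1(ii) is that of [6]. The feedback construction combines a weighted Gramian, as in [20], with polynomial approximation of an inverse, as in [21].

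### Main Contributions

For plants with bounded degrees and weights, we prove that with high probability
$$p^*\le N(A,E_0)\le p^*+1+O\!\left(\frac{n}{\sqrt{\log E_0}}\right)$$
whenever $E_0$ exceeds a constant (Theorem 4). The last term has the optimal order (Theorem 5). Hence the worst-case trade-off is exponential in $(n/k)^2$, where $k$ is the number of extra actuators. The law proposed in [7] does not extend to all networks, but it holds for the median energy up to a logarithm in the exponent (Corollary 1).

We then show that the pattern alone is almost enough to attain this trade-off (Theorem 6). The main tool is a new matrix inequality: if no principal minor of a positive definite matrix is too small, then adding a few random coordinate projections controls its least eigenvalue. Finally, Theorem 7 transfers the results to closed loop.

Section II collects preliminaries. Sections III–V treat $\mathcal P_1$–$\mathcal P_3$, and Section VI gives the algorithm. Section VII describes the extremal network, and Section VIII concludes. Proofs are in the Appendix.

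## II. Preliminaries and Terminology

The digraph $\mathcal D(\bar A)$ has vertex set $\mathcal X$ and an edge $i\to j$ when $\bar A_{ji}=1$. A *matching* is a set of edges with distinct tails and distinct heads.

For $U\subset\mathcal X$, we write $H_U$ for a principal submatrix, $D_U=B_UB_U^\top$ for the coordinate projection, and $y_U=D_Uy$. Norms are Euclidean or spectral, and logarithms are natural. Put
$$\rho=\max(1,\|A\|),\qquad\Lambda=\log(3\kappa\rho).$$

A *$(\Delta,b,\kappa)$-plant* satisfies Assumption 1, has in- and out-degrees at most $\Delta$, and has entries of modulus at most $b$. For such a plant $\|A\|\le\Delta b$. The letter $C$ denotes absolute constants. The letters $c',C'$ denote positive constants that depend only on $(\Delta,b,\kappa)$.

### A. Structural Controllability

Let
$$K_T(S)=[B_S,AB_S,\dots,A^{T-1}B_S],\qquad G_T(S)=K_T(S)K_T(S)^\top.$$

**Definition 1.** A set $S$ is *$T$-feasible* if $K_T(S)$ has rank $n$ for some realization of $\bar A$. It is *feasible* if it is $n$-feasible. The least size of a feasible set is $p^*$. The same quantity for $\bar A^\top$ is $q^*$. ◇

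**Theorem 1 ([1], [2]).** A set $S$ is feasible if and only if every vertex is reachable from $S$ and some matching has all vertices outside $S$ among its heads. A feasible set of size $p^*$ can be computed in $O(n^3)$ time. ◇

In the notation of [1], $p^*=m+\beta-\alpha$. An input matrix with fewer than $p^*$ nonzero entries leaves every realization uncontrollable.

### B. Gramians and Subset Selection

**Lemma 1.** For every $A$, $S$ and $T\ge1$, the following hold.

(i) For all $j$, $\lambda_j(W)\ge(48\rho T^2)^{-2T}\lambda_j(G_T(S))$. This remains true if the integral defining $W$ is restricted to $[0,1/2]$.

(ii) For $j>\operatorname{rank}K_T(S)$, $\lambda_j(W)\le(e^\rho\rho^T/T!)^2$. ◇

**Theorem 2 ([19]).** Let $V\subset\mathbb R^n$ be a subspace of dimension $d$, with $1\le d<k\le n$. From an orthonormal basis of $V$, one can compute in $O(nd^2k)$ operations a set $R$ with $|R|\le k$ and
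$$\|y_R\|\ge\frac{1-\sqrt{d/k}}{1+\sqrt{n/k}}\,\|y\|\qquad\text{for all }y\in V.\quad ◇$$

## III. Solution to Problem $\mathcal P_1$

The solution has three steps. The first is combinatorial: a few extra actuators make a structural design $T$-feasible with small $T$. Let $e_\Delta$ be the number of edges leaving vertices of out-degree greater than $\Delta$.

**Proposition 1 (Shortening a structural design).** For any pattern and any integers $\Delta,\ell\ge1$, there is a $\Delta\ell$-feasible set of size at most $p^*+2e_\Delta+2n/\ell$. ◇

The proof divides the graph into small pieces, but only to show that a polynomial is nonzero. The couplings between pieces remain in the plant, and they may be numerous and strong.

The second step turns generic rank into a lower bound on volume, for every set of coordinates.

**Proposition 2 (Principal minors).** Let Assumption 1 hold, let $S_0$ be a fixed $T$-feasible set, and put $H=(2\rho)^{-2T}G_T(S_0)$. Then $H\preceq I$. For each nonempty $U\subset\mathcal X$ and each $t\ge1$, with probability at least $1-t^{-|U|}$,
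$$\det H_U\ge e^{-h_t|U|},\qquad h_t=4T\log(5\kappa t)+2T\log(2\rho).\quad ◇$$

Such a matrix has few very small eigenvalues. The third step removes them.

**Lemma 2.** Suppose $0\prec H\preceq I$ and $\det H\ge e^{-hn}$. For each $1\le k\le n$ there is a set $R$ with $|R|\le k$ and
$$\lambda_n(H+D_R)\ge\frac{k}{48n}\,e^{-4hn/k}.\quad ◇$$

The last two steps apply to every pattern, with no condition on degrees.

**Theorem 3 (Arbitrary patterns).** Let Assumption 1 hold and let $S_0$ be a fixed $T$-feasible set. With probability at least $1-e^{-n}$,
$$\log E_{\rm med}(A,S_0)\le CT(\Lambda+\log T),$$
and for every $1\le k\le n$ there is a set $R$ with $|R|\le k$ and
$$\log E(A,S_0\cup R)\le CT\left(\frac{\Lambda n}{k}+\log T\right).$$
Conversely, for any realization and any $E_0\ge1$, every set $S$ with $E(A,S)\le E_0$ is $\lceil8\rho+\log E_0\rceil$-feasible. ◇

Thus, for plants of bounded norm, bounded energy and $T$-feasibility with bounded $T$ require the same number of actuators, up to an arbitrarily small fraction of $n$. Combining this with Proposition 1 gives the main result.

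**Theorem 4 (Solution to $\mathcal P_1$).** Let Assumption 1 hold, and fix integers $\Delta\ge1$ and $1\le k\le n$. With probability at least $1-e^{-n}$ there is a set $S$ with
$$|S|\le p^*+2e_\Delta+k,\qquad\log E(A,S)\le C\Delta(\Lambda+\log\Delta)\left(\frac nk\right)^2.\tag{1}$$
In particular, for a $(\Delta,b,\kappa)$-plant and any budget with $\log E_0\ge C'$, with the same probability,
$$p^*\le N(A,E_0)\le p^*+\left\lceil n\sqrt{C'/\log E_0}\,\right\rceil.\quad ◇\tag{2}$$

The dependence on $n/k$ cannot be improved.

**Theorem 5 (Optimality of the exponent).** Let $k\ge1$ and $n\ge150(k+2)$, and put $r=\lfloor n/(10(k+2))\rfloor$. There is a connected symmetric pattern, with degrees at most $5$ and $p^*=1$, that has the following property. For every realization with all free entries in $[1,2]$, symmetric or not, and every $S$ with $|S|\le p^*+k$,
$$\log E(A,S)\ge\frac{r^2}{2}\ge\frac1{7200}\left(\frac nk\right)^2.\quad ◇$$

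Independent uniform weights on $[1,2]$ make this a $(5,2,1)$-plant. So (1) is sharp up to the constant factor. The median energy obeys a different law, whose order is the same for all networks in the class.

**Corollary 1 (Median energy).** For a $(\Delta,b,\kappa)$-plant and $2p^*\le p\le n/C'$, with probability at least $1-e^{-n}$,
$$c'\,\frac np\log\frac np\le\min_{|S|\le p}\log E_{\rm med}(A,S)\le C'\,\frac np\log\frac np .$$
The upper bound is attained by a set that depends only on $\bar A$ and $p$. ◇

**Remark 1.** Consider a family of digraphs with uniformly integrable out-degree distributions, such as power laws with a fixed exponent above $2$. Then $e_\Delta/n\to0$ uniformly as $\Delta\to\infty$. Bounded weights give $\Lambda=O(\log n)$. Hence (1) yields polynomial energy with $p^*+\varepsilon n$ actuators. ◇

**Remark 2.** The upper bounds also hold for longer horizons, since $W$ increases with the horizon. They hold in discrete time as well, since the proofs bound the $T$-step Gramian $G_T$ directly. ◇

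## IV. Solution to Problem $\mathcal P_2$

The set $R$ in Lemma 2 depends on the numerical values in $A$. Some such dependence is necessary for size-independent energy. Consider a directed path with weights uniform on $[0,1]$, and a fixed set of at most $n/2$ actuators. Typically some unactuated vertex is entered only by an edge of weight $O(1/n)$, which forces energy of order at least $n^2$.

Nevertheless, a uniformly random $R$ loses only logarithmic factors in the exponent. The reason is that the bounds on *all* principal minors force poorly controlled directions to spread over many coordinates.

**Lemma 3 (Random coordinate projections).** Suppose $0\prec H\preceq I$ and $\det H_U\ge e^{-h|U|}$ for all nonempty $U$, where $h\ge1$. Let $R$ be the set of values of $k$ independent uniform samples from $\mathcal X$, where $1\le k\le n$. With probability at least $1-1/n$,
$$\lambda_n(H+D_R)\ge\exp\left(-Ch\,\frac nk\log^2n\right).\quad ◇$$

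**Theorem 6 (Solution to $\mathcal P_2$).** Let Assumption 1 hold and let $S_0$ be a fixed $T$-feasible set, $T\le n$. Draw $R$ as in Lemma 3, independently of $A$. With probability at least $1-2/n$,
$$\log E(A,S_0\cup R)\le CT\,\frac nk\,(\Lambda+\log n)\log^2n .$$
In particular, for a $(\Delta,b,\kappa)$-plant, Algorithm 1 below uses only $\bar A$ to select at most $p^*+k$ actuators such that, with the same probability,
$$\log E(A,S)\le C'\left(\frac nk\right)^2\log^3n.\quad ◇$$

For example, $k=\lceil n/\log n\rceil$ gives energy $\exp(O(\log^5n))$ with a vanishing fraction of extra actuators. By Theorem 5, a design with only $p^*$ actuators may need energy $\exp(\Omega(n^2))$.

**Remark 3 (Symmetric weights).** Theorems 3, 4 and 6 also hold when $A=A^\top$ and Assumption 1 is imposed on the entries on and above the diagonal. In the proof of Proposition 2, each parameter then has degree at most $2T$, which only changes constants. Proposition 1 is unchanged, because a symmetric pattern is structurally controllable with symmetric weights if and only if it is so with unconstrained weights [22]. ◇

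## V. Solution to Problem $\mathcal P_3$

Given a sensor set $S'$, consider the controller
$$\dot{\hat x}=A\hat x+B_Su+LB_{S'}^\top(x-\hat x),\qquad u=-F\hat x,\tag{3}$$
which keeps one state at each vertex. A gain has *range $\Gamma$* if its nonzero entries only join vertices at distance at most $\Gamma$ in the undirected graph underlying $\mathcal D(\bar A)$.

**Theorem 7 (Solution to $\mathcal P_3$).** Fix $\varepsilon\in(0,1]$ and $\omega>0$. There is a constant $\Gamma=\Gamma(\varepsilon,\omega,\Delta,b,\kappa)$ with the following property. For every $(\Delta,b,\kappa)$-plant, with probability at least $1-2e^{-n}$, there are sets with
$$|S|\le p^*+\lceil\varepsilon n\rceil,\qquad|S'|\le q^*+\lceil\varepsilon n\rceil,$$
and gains $F,L$ of norm and range at most $\Gamma$, such that the closed loop with (3) satisfies
$$\|(x(t),\hat x(t))\|\le\Gamma e^{-\omega t}\|(x(0),\hat x(0))\|\qquad(t\ge0).\quad ◇$$

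If $\omega>\Delta b$, then $p^*$ actuators and $q^*$ sensors are necessary. With fewer, some eigenvalue of $A$ cannot be moved, and its real part is at least $-\Delta b$.

## VI. Algorithmic Procedure and Complexity Analysis

**Algorithm 1: Actuator selection with an energy guarantee**

*Input:* $\bar A$, integers $k$ and $\Delta$, and optionally $A$.

**Step 1.** Compute a feasible set of size $p^*$ and an associated matching, using [1].

**Step 2.** Put $\ell=\lceil4n/k\rceil$ and $T=\min(n,\Delta\ell)$. Construct a $T$-feasible set $S_0$ as in the proof of Proposition 1.

**Step 3.** Put $k'=\lceil k/2\rceil$.

- If $A$ is unknown, let $R$ consist of $k'$ independent uniform samples.
- If $A$ is known, let $V$ be spanned by eigenvectors for the $\lfloor k'/4\rfloor$ smallest eigenvalues of $G_T(S_0)$. Obtain $R$ from Theorem 2 with budget $k'$, or set $R=\emptyset$ if $V=\{0\}$.

**Step 4.** Return $S=S_0\cup R$.

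This algorithm produces the sets in Theorems 4 and 6. Step 1 takes $O(n^3)$ time, and Step 2 is linear in the size of the digraph. The pattern-based design therefore has the same complexity as the purely structural one. When $A$ is known, Step 3 takes one symmetric eigendecomposition and $O(n^4)$ further arithmetic operations.

## VII. Illustrative Example

We describe the network of Theorem 5. It shows how $O(r)$ states can force energy exponential in $r^2$.

Start with an acyclic digraph $\mathcal H$ having $r$ layers of four vertices, with all arcs from each layer to the next. Attach a path $z_1,\dots,z_r,z_{r+1}$, where $z_1,\dots,z_r$ are new vertices and $z_{r+1}$ lies in the first layer. Orient this path alternately, with $z_r\to z_{r+1}$. The vertices of $\mathcal H$ can be given integer levels so that every arc raises the level by one.

A *module* is the following undirected graph on $10r$ vertices. Each vertex $v$ of $\mathcal H$ gives two vertices $v',v''$ joined by an edge. Each arc $v\to w$ gives the edge $v'w''$. The layers form the *core* of the module. The attached path becomes a *comb*: a path $b_1,\dots,b_r$, with a leaf $c_i$ at each $b_i$, which continues to the core vertex $b_{r+1}=z_{r+1}''$.

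Take $k+2$ modules. Form one further path that visits the $n-10r(k+2)$ remaining vertices and then the vertex $b_1$ of each module. Replace every undirected edge by two opposite directed edges.

The resulting graph is connected and has degrees at most $5$. The 2-cycles $v'v''$ cover all the modules. By Theorem 1, one actuator at the start of the last path is feasible, so $p^*=1$.

The core creates an eigenvalue $\lambda$ of size $e^{-\Omega(r)}$. At this frequency, each of the $r$ teeth of the comb attenuates signals by a factor $O(|\lambda|)$. The corresponding mode is therefore coupled to the rest of the network with strength $e^{-\Omega(r^2)}$. Unless the energy budget is exponential in $r^2$, every module needs its own actuator.

## VIII. Conclusions and Further Research

For bounded-degree networks with independent uncertain parameters, the structural minimum is the threshold for size-independent control energy. It is also the threshold for uniformly fast local stabilization. With $k$ extra actuators, the optimal energy on the worst network is $\exp(\Theta((n/k)^2))$.

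Three questions remain open. We do not know whether a pattern-based design with $p^*+\varepsilon n$ actuators always achieves polynomial energy. We do not know whether the exponent $2$ drops to $1$ when every vertex has an independent random self-loop. Finally, Theorem 7 uses $O(n)$ links, but it does not minimize their number.

## Appendix

*Proof of Lemma 1.* (i) Let $\tau=1/(2\rho)$. Let $\chi$ be the multiple of $t^T(\tau-t)^T$ with integral $1$ on $[0,\tau]$. On that interval $0\le\chi\le(2T+1)/\tau$. Markov's inequality for derivatives of polynomials gives $\|\chi^{(j)}\|_\infty\le(16\rho T^2)^{j+1}$. Hence
$$\sum_{j<T}\int_0^\tau|\chi^{(j)}|^2\le(16\rho T^2)^{2T}.$$

Put $\Psi=\int_0^\tau\chi(t)e^{At}dt$. Then $\|\Psi-I\|\le e^{1/2}-1<2/3$. For $j<T$, integration by parts has no boundary terms and gives
$$\int_0^\tau\chi^{(j)}(t)\,B_S^\top e^{A^\top t}y\,dt=(-1)^jB_S^\top(A^\top)^j\Psi^\top y .$$
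Apply the Cauchy–Schwarz inequality and sum over $j$. This yields
$$\Psi G_T\Psi^\top\preceq(16\rho T^2)^{2T}\int_0^\tau e^{At}D_Se^{A^\top t}dt .$$
Since $\lambda_j(\Psi G_T\Psi^\top)\ge\lambda_j(G_T)/9$ and $\tau\le1/2$, (i) follows.

(ii) Let $y$ be a unit vector orthogonal to the range of $K_T(S)$. The first $T$ Taylor coefficients of $y^\top e^{At}B_S$ vanish, so its norm on $[0,1]$ is at most $e^\rho\rho^T/T!$. The min–max principle gives (ii). ∎

*Proof of Proposition 1.* Take a feasible set $S^*$ of size $p^*$ and a matching $M$ as in Theorem 1. Remove from $M$ the edges with heads in $S^*$. Then $M$ partitions $\mathcal X$ into paths starting in $S^*$ and cycles avoiding $S^*$.

We build a spanning forest directed away from $S^*$, starting with these paths. While some vertex is uncovered, reachability gives an edge from a covered vertex to an uncovered vertex $v$. Add this edge. Also add the edges of the cycle through $v$, except the one entering $v$. Call $v$ the *entry* of that cycle.

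Delete the forest edges leaving vertices whose out-degree in $\mathcal D(\bar A)$ exceeds $\Delta$. There are at most $e_\Delta$ of them. Next, process the vertices from the leaves upward. Delete the forest edge entering a vertex whenever its remaining subtree has at least $\ell$ vertices. The detached subtrees are disjoint, so this deletes at most $n/\ell$ further edges. Each resulting tree has at most $1+\Delta(\ell-1)\le\Delta\ell$ vertices.

Let $S_0$ consist of $S^*$, the heads of the deleted edges, and the entries of the cycles that contain a deleted edge. Then $|S_0|\le p^*+2e_\Delta+2n/\ell$, and $S_0$ contains the root of every tree.

If $v\notin S_0$, the edge of $M$ entering $v$ has both ends in one tree. Indeed, either it is an undeleted forest edge, or $v$ is the entry of a cycle with no deleted edge. By Theorem 1, the subsystem induced by the vertices of each tree is structurally controllable from its vertices in $S_0$.

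Choose a controllable realization of each subsystem, and set all entries between different subsystems to zero. By the Cayley–Hamilton theorem, $K_{\Delta\ell}(S_0)$ has rank $n$ for this realization. ∎

*Proof of Proposition 2.* We have $\|G_T\|\le T\rho^{2T}\le(2\rho)^{2T}$, so $H\preceq I$.

Let $f$ be a nonzero integer polynomial in the free entries, of total degree at most $D$ and of degree at most $T$ in each variable. We claim that
$$\mathbb E|f|^{-1/(2T)}\le(5\kappa)^{D/T}.\tag{4}$$
This is clear for a nonzero integer constant. Otherwise, single out a variable $a$ and condition on the others. Almost surely $f=g\prod_{i=1}^d(a-\zeta_i)$, where $d\le T$, the $\zeta_i$ are complex, and $g$ is the leading coefficient in $a$. For every complex $\zeta$,
$$\mathbb E|a-\zeta|^{-1/2}\le1+\kappa\int_{-1}^1|s|^{-1/2}ds\le5\kappa .$$
Hölder's inequality bounds the conditional expectation of $|f|^{-1/(2T)}$ by $(5\kappa)^{d/T}|g|^{-1/(2T)}$. The polynomial $g$ is nonzero, has integer coefficients, and has total degree at most $D-d$. Induction on the number of variables proves (4).

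By $T$-feasibility, the rows of $K_T(S_0)$ indexed by $U$ have a maximal minor $f$ that is a nonzero polynomial. Its coefficients are integers, and its total degree is at most $T|U|$.

To bound its individual degrees, let $J$ be the $T\times T$ upper shift matrix. The matrix $I-J\otimes A$ has determinant $1$, and the first block row of its inverse is $[I,A,\dots,A^{T-1}]$. By Jacobi's complementary minor formula, $\pm f$ is a minor of $I-J\otimes A$. Each parameter occupies only $T-1$ entries of that matrix, so its degree in $f$ is less than $T$.

By (4) and Markov's inequality, $f^2\ge(5\kappa t)^{-4T|U|}$ with probability at least $1-t^{-|U|}$. The Cauchy–Binet formula gives $\det(G_T)_U\ge f^2$, which completes the proof. ∎

*An inequality used in Lemmas 2 and 3.* Let $H'\succeq0$ and $\delta,\sigma\in(0,1]$. Let $V$ be spanned by the eigenvectors of $H'$ with eigenvalues below $\delta$. Suppose that $\|y_R\|\ge\sigma\|y\|$ on a subspace $V_1\subset V$. Then
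$$y^\top(H'+D_R)y\ge\tfrac13\delta\sigma^2\|y\|^2\qquad\text{for }y\in V_1\oplus V^\perp.\tag{5}$$
To see this, write $y=y_1+y_2$ with $y_1\in V_1$ and $y_2\in V^\perp$. The left side is at least $\delta\|y_2\|^2+\|y_R\|^2$. Also $\sigma\|y_1\|\le\|y_R\|+\|y_2\|$, so $\|y\|^2\le3\sigma^{-2}(\|y_R\|^2+\|y_2\|^2)$. These two bounds give (5).

*Proof of Lemma 2.* Put $\delta=e^{-4hn/k}$. Since $H\preceq I$ and $\det H\ge e^{-hn}$, at most $k/4$ eigenvalues of $H$ lie below $\delta$. Let $V$ be the corresponding spectral subspace. If $V=\{0\}$, any $R$ works. Otherwise apply Theorem 2 to any subspace of dimension at most $k/4$ that contains $V$. It gives $\|y_R\|^2\ge k\|y\|^2/(16n)$ on $V$. Now use (5) with $V_1=V$. ∎

*Proof of Theorem 3.* Apply Proposition 2 with $U=\mathcal X$ and $t=e$. With probability at least $1-e^{-n}$ we have $\det H\ge e^{-hn}$, where $h=O(T\Lambda)$. As $H\preceq I$, this gives $\lambda_{\lceil n/2\rceil}(H)\ge e^{-2h}$. Since $G_T(S_0)\succeq H$, Lemma 1(i) gives the bound on $E_{\rm med}$.

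The matrix $G_T(S_0\cup R)$ dominates both $H$ and $D_R$. Therefore
$$G_T(S_0\cup R)\succeq\tfrac12(H+D_R).\tag{6}$$
Lemma 2, (6) and Lemma 1(i) give the bound on $E$.

For the converse, let $T=\lceil8\rho+\log E_0\rceil$. Then $\rho^T/T!\le(e\rho/T)^T\le e^{-T}$. If $S$ is not $T$-feasible, Lemma 1(ii) gives $E(A,S)\ge e^{2T-2\rho}>E_0$. ∎

*Proof of Theorem 4.* Apply Proposition 1 with $\ell=\lceil4n/k\rceil$. It gives a $T$-feasible set with $T\le5\Delta n/k$ and size at most $p^*+2e_\Delta+\lfloor k/2\rfloor$. Theorem 3, with $\lceil k/2\rceil$ further actuators, gives (1).

For a $(\Delta,b,\kappa)$-plant, $e_\Delta=0$ and $\Lambda$ is bounded. Taking $k=\lceil n\sqrt{C'/\log E_0}\rceil$ gives the upper bound in (2). The lower bound holds because finite energy implies feasibility. ∎

*Proof of Theorem 5.* Use the network of Section VII. Here $r\ge15$ and $\|A\|\le10$. Since $|S|\le k+1$, some module contains no actuator. With the vertices $v'$ listed first, its principal submatrix is
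$$Z=\begin{bmatrix}0&P\\Q^\top&0\end{bmatrix}.$$
Both $P$ and $Q$ have entries in $[1,2]$ on the diagonal and on the arcs of $\mathcal H$, and zeros elsewhere. They are invertible because $\mathcal H$ is acyclic.

*A small eigenvalue.* The entry $(P^{-1})_{vw}$ is a sum over the directed paths from $v$ to $w$ in $\mathcal H$. A path with $j$ arcs contributes $(-1)^j$ times the product of its arc weights, divided by the product of its $j+1$ diagonal weights. All paths from $v$ to $w$ have the same length, so there is no cancellation. The same holds for $Q$, with the same signs.

From a vertex in the first layer to one in the last there are $4^{r-2}$ paths. Each contributes at least $2^{-r}$ in modulus. There are $16$ such pairs of vertices, so
$$\operatorname{tr}Z^{-2}=2\sum_{v,w}(P^{-1})_{vw}(Q^{-1})_{vw}\ge32\,(4^{r-2}2^{-r})^2=4^r/8 .$$
Since $Z$ has order $10r$, it has an eigenvalue $\lambda\ne0$ with $|\lambda|\le\sqrt{80r}\,2^{-r}$. For $r\ge15$ this gives $4|\lambda|\le2^{-r/2}$.

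*Decay along the comb.* Let $y$ be a possibly complex unit vector with $y^\top Z=\lambda y^\top$. Put $t_i=|y(b_i)|$ and $t_0=0$. The equation at the leaf $c_i$ reads $\lambda y(c_i)=a\,y(b_i)$ with $a\in[1,2]$. Substituting this into the equation at $b_i$ gives
$$(|\lambda|^{-1}-|\lambda|)\,t_i\le2t_{i-1}+2t_{i+1},\qquad1\le i\le r .$$
If $t_{i-1}\le t_i$, it follows that $t_i\le4|\lambda|t_{i+1}\le t_{i+1}$. By induction, $t_1\le(4|\lambda|)^r\le2^{-r^2/2}$.

*The energy.* Extend $y$ by zero to $\mathcal X$, so that $y^\top B_S=0$. Only $b_1$ has neighbors outside the module, and it has at most two. Hence $\|y^\top(A-\lambda I)\|\le3\cdot2^{-r^2/2}$. Variation of constants gives
$$y^\top e^{At}B_S=\int_0^te^{\lambda(t-s)}\,y^\top(A-\lambda I)e^{As}B_S\,ds .$$
For $t\le1$ its norm is at most $3e^{10}2^{-r^2/2}$. Thus $\lambda_n(W)\le9e^{20}2^{-r^2}\le e^{-r^2/2}$. Finally, $r\ge n/(60k)$. ∎

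*Proof of Corollary 1.* Proposition 1 with $\ell=\lceil4n/p\rceil$ gives a $T$-feasible set of size at most $p$, with $T\le5\Delta n/p$. Theorem 3 gives the upper bound.

For the lower bound, take $T=\lfloor n/(3p)\rfloor$. If $|S|\le p$, then $\operatorname{rank}K_T(S)<\lceil n/2\rceil$. Lemma 1(ii) gives $\log E_{\rm med}\ge2(\log T!-T\log\rho-\rho)$. This has the stated order when $n/p\ge C'$. ∎

*Proof of Lemma 3.* Put $r=\lceil16\log n\rceil$. If $k<r$, the bound $\lambda_n(H)\ge\det H\ge e^{-hn}$ suffices. Otherwise put $q=\lfloor k/r\rfloor$ and $\mu=2n/q\le4rn/k$. Define $\eta>0$ by $16n\eta^2=e^{-\mu h}$.

*Step 1: subspaces on which $H$ is small are spread out.* Let $Y$ be a nonzero subspace on which $y^\top Hy\le\eta^2\|y\|^2$. Let $\Pi_Y$ be its orthogonal projection, and put $U=\{i:\|\Pi_Ye_i\|\ge\eta\}$. We claim that
$$|U|\ge\mu\dim Y.\tag{7}$$
For a unit vector $y\in Y$, we have $\|y-y_U\|\le\eta\sqrt n\le1/2$. Hence $\|y_U\|\ge1/2$ and $\|H^{1/2}y_U\|\le2\eta\sqrt n$. So $H_U$ has at least $\dim Y$ eigenvalues not exceeding $16n\eta^2=e^{-\mu h}$. Its other eigenvalues are at most $1$. Thus $e^{-h|U|}\le\det H_U\le e^{-\mu h\dim Y}$, which proves (7).

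*Step 2: one round of samples.* Split the first $rq$ samples into $r$ rounds of $q$ samples, with value sets $R_1,\dots,R_r$. Put
$$H_j=H+D_{R_1}+\dots+D_{R_j},\qquad\delta_j=\eta^2(\eta^4/3)^j .$$
Let $V_j$ be the spectral subspace of $H_j$ for eigenvalues below $\delta_j$, and let $d_j=\dim V_j$. The sequence $d_j$ is nonincreasing. We show that, conditionally on the first $j$ rounds,
$$\mathbb P(d_{j+1}\le\tfrac34d_j)\ge\tfrac12.\tag{8}$$

Assume $d_j\ge1$ and put $s=\lceil d_j/2\rceil$. Start with $Y=V_j$ and examine new samples one at a time. Call a sample $i$ a *success* if $\|\Pi_Ye_i\|\ge\eta$. After a success, replace $Y$ by $\{y\in Y:y_i=0\}$.

Before the $s$-th success, $\dim Y\ge d_j-s+1\ge s$. Step 1 applies to $Y$, because $H\preceq H_j$ and $\delta_j\le\eta^2$. So each sample succeeds with conditional probability at least $\mu s/n=2s/q$. In an unlimited sequence of samples, the expected number needed for $s$ successes is therefore at most $q/2$. With probability at least $1/2$, they all occur within the round.

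Suppose they do, at the distinct indices $i_1,\dots,i_s$. The component of $\Pi_{V_j}e_{i_l}$ orthogonal to its predecessors is $\Pi_Ye_{i_l}$, for the subspace $Y$ current at that sample. Its norm is at least $\eta$. Hence the map $y\mapsto(y_{i_1},\dots,y_{i_s})$ on $V_j$ has $s$ singular values whose product is at least $\eta^s$.

These singular values are at most $1$, so fewer than $s/2$ of them lie below $\eta^2$. Therefore $\|y_{R_{j+1}}\|\ge\eta^2\|y\|$ on a subspace of $V_j$ of dimension greater than $d_j/4$. By (5), the quadratic form of $H_{j+1}$ is at least $\delta_{j+1}\|y\|^2$ on a subspace of codimension less than $3d_j/4$. This proves (8).

*Step 3: iteration.* By (8), $\mathbb E\,d_r\le n(7/8)^r\le1/n$. So $d_r=0$ with probability at least $1-1/n$. In that case
$$H+D_R\succeq H_r/r\succeq(\delta_r/r)I .$$
Finally, $\log(r/\delta_r)=O(r(\mu h+\log n))=O(h(n/k)\log^2n)$. ∎

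*Proof of Theorem 6.* Apply Proposition 2 with $t=n^3$ to every nonempty $U$. The total failure probability is at most $\sum_{j\ge1}n^jn^{-3j}\le1/n$. Outside this event, $H$ satisfies the hypothesis of Lemma 3 with $h=O(T(\Lambda+\log n))$. Condition on $A$ and apply Lemma 3, then (6) and Lemma 1(i). This proves the first assertion.

For the second, Algorithm 1 has $|S_0|\le p^*+\lfloor k/2\rfloor$ and $T\le5\Delta n/k$, and it draws $\lceil k/2\rceil$ samples. ∎

*Proof of Theorem 7.* In this proof, "bounded" means bounded in terms of $(\varepsilon,\omega,\Delta,b,\kappa)$. Take $S$ from the proof of Theorem 4 with $k=\lceil\varepsilon n\rceil$. Then $T$ is bounded. By Lemma 2 and (6), so is $\|G_T(S)^{-1}\|$. Put $\nu=\omega+1$ and
$$X(t)=e^{-(A+\nu I)t}D_Se^{-(A+\nu I)^\top t},\qquad\Sigma=\int_0^1(1-t)X(t)\,dt .$$
Replacing $A$ by $-A$ does not change $G_T$. Lemma 1(i) on $[0,1/2]$ therefore shows that $\|\Sigma^{-1}\|$ is bounded. Clearly $\|\Sigma\|$ is bounded too.

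Integration by parts gives
$$(A+\nu I)\Sigma+\Sigma(A+\nu I)^\top=D_S-\int_0^1X(t)\,dt\preceq D_S .$$
Let $F_0=B_S^\top\Sigma^{-1}$. If $\|F-F_0\|\le\lambda_n(\Sigma)/(2\|\Sigma\|)$, it follows that
$$(A-B_SF)\Sigma+\Sigma(A-B_SF)^\top\preceq-(2\omega+1)\Sigma .$$
Hence $\|e^{(A-B_SF)t}\|$ is at most a bounded multiple of $e^{-(\omega+1/2)t}$.

Write $\Sigma^{-1}=\|\Sigma\|^{-1}\sum_{j\ge0}(I-\Sigma/\|\Sigma\|)^j$. Truncate this series, and then truncate the exponential series in $\Sigma$. This approximates $\Sigma^{-1}$ to the required accuracy by a polynomial of bounded degree in $A$, $A^\top$ and $D_S$. Multiplying by $B_S^\top$ gives an admissible $F$ of bounded norm and range.

The same construction for $A^\top$ gives $S'$ and $L$. In the coordinates $(x,x-\hat x)$, the closed-loop matrix is block triangular. Its diagonal blocks are $A-B_SF$ and $A-LB_{S'}^\top$, and its off-diagonal block is bounded. The norm of its exponential is thus at most a bounded multiple of $(1+t)e^{-(\omega+1/2)t}$, which proves the claim. ∎
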